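\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact transmission moments of the Anderson chain to all orders: uniform Borel summability and single-parameter scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain every order of the weak disorder expansion of the moments $\langle t_N^m\rangle$ of the transmission coefficient of a Gaussian Anderson chain, for arbitrary complex $m$. The remainder obeys an explicit bound which depends on length, energy and disorder only through the ratio of the length $N$ to the localization length $L_c$. For positive integer $m$ the expansion diverges. It is nevertheless Borel summable, uniformly in length and energy, and it can be rearranged into a convergent series for the exact moments at any disorder strength. For long chains away from the band centre we find the optimal constant in the remainder bound, which gives a truncation error $\exp[-(\pi^2/8-\delta)L_c/N]$. Single-parameter scaling at every fixed $N/L_c$ then follows from the weak localization coefficients alone, without phase randomization. We also correct the fourth order results of Heinrichs.
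\end{abstract}

\maketitle

\section{Introduction}

In the scaling theory of localization \cite{AALR} one parameter controls how the conductance changes with the size of a sample. Because the conductance fluctuates strongly, this must be read as a statement about its whole distribution \cite{ATAF}. In one dimension the statement is usually derived by assuming that the scattering phases are uniformly distributed.

We first recall what this assumption gives. For a chain of $N$ sites with energy variance $\varepsilon_0^2$, at the energy $E=2\cos k$, put
\begin{equation}\label{s}
s=\frac{2N}{L_c},\qquad \frac1{L_c}=\frac{\varepsilon_0^2}{8\sin^2k}.
\end{equation}
With random phases the transmission coefficient diffuses in the variable $s$, starting from $t=1$, with generator
\begin{equation}\label{gen}
\mathcal L=t^2(1-t)\partial_t^2-t^2\partial_t .
\end{equation}
Its moments of order $m=1,2,\ldots$ are \cite{GV,Abr}
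\begin{equation}\label{M}
M_m(s)=\int_0^\infty \mu_m(\lambda)\,e^{-(\lambda^2+1/4)s}d\lambda,\qquad
\mu_m(\lambda)=2\lambda\tanh(\pi\lambda)\frac{|\Gamma(m-\frac12+i\lambda)|^2}{\Gamma(m)^2}.
\end{equation}
This diffusion is known rigorously to be the limit of weak disorder at fixed $s$, both in the continuum \cite{Pap} and on the lattice for $E\neq0$ \cite{KVV}. It does not describe a given chain exactly. Single-parameter scaling fails at the band centre \cite{ST}, and in general it holds only to lowest order in the disorder \cite{SSS}.

To treat a given chain, Heinrichs \cite{H} expanded $\langle t_N\rangle$ and $\langle t_N^2\rangle$ to order $\varepsilon_0^4$ in the weak localization regime $N\ll L_c$, without assuming random phases. He conjectured from the result that all cumulants of $\bar\gamma_N=-(\ln t_N)/2N$ obey single-parameter scaling. Higher orders can be generated formally by the transfer matrices of Kirkman and Pendry \cite{KP}, and the coefficients have been observed to grow rapidly \cite{DIK}. Rigorous expansions to all orders are available for the Lyapunov exponent of the infinite chain \cite{CK}. To our knowledge, there has been no all-order error bound for the transmission moments that is uniform in $N$, and no proof that the expansion determines them. The difficulty is that summation of a divergent series calls for estimates at complex $s$, where the Gaussian weight has total variation $(\cos\arg s)^{-N/2}$.

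The purpose of this paper is to settle these questions. We write
\begin{equation}\label{exp}
\langle t_N^m\rangle=\sum_{j<n}a_js^j+\mathcal R_n(s),
\end{equation}
with coefficients $a_j=a_j(m,N,k)$ given in closed form by Eq.~\eqref{aj}, and prove three results.

(i) For all $N\ge1$, $0<k<\pi$, $n\geq1$ and complex $m$, the moment is analytic in $\mathrm{Re}\,s>0$, and there
\begin{equation}\label{main1}
|\mathcal R_n(s)|\le\rho_n|s|^n\exp\frac{2|m-1|^2}{\mathrm{Re}(1/s)},\qquad
\rho_n=3\cdot4^{|m|}(2n+1)\,8^n n! .
\end{equation}

(ii) For positive integer $m$ the series has zero radius of convergence, whatever $N$ and $k$. For every $m$ it is Borel summable to the exact moment, and for every $s>0$
\begin{equation}\label{main2}
\langle t_N^m\rangle=\sum_{n=0}^\infty
\frac{\sum_{j=0}^n \genfrac{[}{]}{0pt}{}{n}{j}\,\omega^ja_j}{(1+\omega/s)(2+\omega/s)\cdots(n+\omega/s)},\qquad \omega=\frac1{13},
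\end{equation}
where $\genfrac{[}{]}{0pt}{}{n}{j}$ are the unsigned Stirling numbers of the first kind. The convergence is uniform in $N$, in $k$, and in bounded $s$ and $m$.

(iii) Given $K>4/\pi^2$ and $s_0$, there are constants $C$ and $N_0$ such that, for all $n\ge1$,
\begin{equation}\label{main3}
|\mathcal R_n(s)|\le C\,n!\,(Ks)^n\qquad\text{if }0<s\le s_0\text{ and }N|\sin2k|\ge N_0 .
\end{equation}
For positive integer $m$ this is false for every $K<4/\pi^2$.

All bounds are uniform on bounded sets of $m$. By Cauchy's formula at $m=0$, the remainder bounds and the summation therefore extend to every moment of $\bar\gamma_N$.

Result (i) is derived in Sect.~II. In Sect.~III we prove (ii) and deduce single-parameter scaling. Section~IV proves (iii), and Sect.~V compares our results with earlier ones.

\section{Transmission moments to all orders}

The chain is described by
\begin{equation}
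\varphi_{l+1}+\varphi_{l-1}+\varepsilon_l\varphi_l=E\varphi_l .
\end{equation}
The energies $\varepsilon_1,\ldots,\varepsilon_N$ are independent centred Gaussian variables of variance $\varepsilon_0^2$, and $\varepsilon_l=0$ in the leads. We set $\nu_l=\varepsilon_l/(2\sin k)$, so that $\langle\nu_l^2\rangle=s/N$. The transmission and reflection amplitudes of the first $l$ sites satisfy \cite{H,BL}
\begin{equation}\label{rec}
T_l=\frac{e^{ik}T_{l-1}}{1-i\nu_l(1+\beta)},\qquad
1+R_l=\frac{1+\beta}{1-i\nu_l(1+\beta)},\qquad \beta=e^{2ik}R_{l-1},
\end{equation}
with $T_0=1$, $R_0=0$ and $t_l=|T_l|^2=1-|R_l|^2$.

We linearize \eqref{rec} by passing to powers of $R$, as in Ref.~\cite{KP}. For $|R|<1$ let $f(R)=(1,R,R^2,\ldots)\in\ell^2$. Let $P$ be the tridiagonal matrix with entries
\begin{equation}\label{P}
P_{p,p-1}=p,\qquad P_{pp}=2p+m,\qquad P_{p,p+1}=p+m\qquad(p\ge0).
\end{equation}
Then $Pf(R)=[m(1+R)+(1+R)^2\partial_R]f(R)$. If $R(\nu)$ is defined by the second equation of \eqref{rec} with $\nu_l=\nu$, then $dR/d\nu=i(1+R)^2$. Hence
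\begin{equation}\label{coh}
\psi(\nu)=[1-i\nu(1+\beta)]^{-m}f(R(\nu))\qquad\text{solves}\qquad \psi'=iP\psi,\quad\psi(0)=f(\beta).
\end{equation}
On $\ell^2\otimes\ell^2$, with basis indexed by $(p,q)$, introduce
\begin{equation}
Q=P\otimes1-1\otimes P,\qquad W=\mathrm{diag}(e^{2ik(p-q)}),\qquad Q_l=W^{-l}QW^l,\qquad \Omega=f(0)\otimes f(0).
\end{equation}

For $m=1$ the matrix $P$ is real and symmetric. It is essentially self-adjoint by Carleman's criterion, since $\sum_p1/P_{p,p+1}=\infty$, and so is $Q$. (This is the unitarity of a discrete series representation of $SU(1,1)$.) For other $m$, the matrix $Q$ changes by $(m-1)(S\otimes1-1\otimes S)$, where $S$ is the unit shift. Therefore
\begin{equation}\label{HD}
Q=H+iD,\qquad H=H^*,\qquad D=D^*,\qquad\|D\|\le2|m-1| .
\end{equation}
In particular $iQ$ generates a group, with $\|e^{i\nu Q}\|\le e^{\|D\||\nu|}$.

The vectors $\Psi_l=t_l^m f(R_l)\otimes f(\bar R_l)$ have geometrically decaying components and lie in the domain of $Q$. By \eqref{rec} and \eqref{coh} they obey $\Psi_l=e^{i\nu_lQ}W\Psi_{l-1}$. Taking the $(0,0)$ component gives
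\begin{equation}\label{tm}
t_N^m=(\Omega,e^{i\nu_NQ_N}\cdots e^{i\nu_1Q_1}\Omega).
\end{equation}

For any strongly continuous group, the Gaussian average of $e^{i\nu Q}$ with variance $\alpha$ is the semigroup $e^{-\alpha Q^2/2}$, and this is analytic for $\mathrm{Re}\,\alpha>0$ \cite{EN}. To bound it, note that \eqref{HD} gives
\[
(\phi,Q^2\phi)=\|H\phi\|^2-\|D\phi\|^2+2i\,\mathrm{Re}(H\phi,D\phi).
\]
Maximizing over $\|H\phi\|$ we find
\[
-\mathrm{Re}[\alpha(\phi,Q^2\phi)]\le\frac{|\alpha|^2}{\mathrm{Re}\,\alpha}\|D\phi\|^2 .
\]
The left side is the rate of change of $\|\phi\|^2$ under $\dot\phi=-\alpha Q^2\phi/2$. Thus
\begin{equation}\label{norm}
\|e^{-\alpha Q^2/2}\|\le\exp\frac{2|m-1|^2}{\mathrm{Re}(1/\alpha)} .
\end{equation}
There is no prefactor in \eqref{norm}, and its exponent is proportional to $|\alpha|$ at fixed $\arg\alpha$. This is what makes the estimates below uniform in $N$.

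Put $A(x)=Q_l^2/2$ for $(l-1)/N<x\le l/N$, and let $V(x,x')$ be the propagator of $\dot\phi=-sA(x)\phi$. Averaging \eqref{tm} site by site gives $\langle t_N^m\rangle=(\Omega,V(1,0)\Omega)$. This is analytic for $\mathrm{Re}\,s>0$. By \eqref{norm}, $\|V(1,x)\|$ is at most the exponential in \eqref{main1}.

A vector $\phi$ with finitely many components satisfies
\[
V(1,x)\phi=\phi-s\int_x^1V(1,x')A(x')\phi\,dx' .
\]
Iterating this $n$ times we obtain \eqref{exp}, with
\begin{align}
a_j&=(-1)^j\int_{0<x_1<\cdots<x_j<1}(\Omega,A(x_j)\cdots A(x_1)\Omega)\,d^jx,\label{aj}\\
\mathcal R_n&=(-s)^n\int_{0<x_1<\cdots<x_n<1}(\Omega,V(1,x_n)A(x_n)\cdots A(x_1)\Omega)\,d^nx.\label{Rn}
\end{align}
Equation \eqref{aj} is a finite sum of products of the entries \eqref{P} and of phases. In \eqref{Rn} only one propagator occurs, and it stands to the left of all the unbounded factors.

It remains to bound those factors. Let $P_+$ be $P$ with $|m|$ in place of $m$, and let $Q_+=P_+\otimes1+1\otimes P_+$. The entries of each $Q_l$ are bounded in modulus by those of $Q_+$. Reading \eqref{coh} as an identity of power series in $v=i\nu$, with $\beta=0$, we have
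\begin{equation}\label{maj}
\sum_{r\geq0}\frac{v^r}{r!}Q_+^r\Omega=(1-v)^{-2|m|}f\Big(\frac v{1-v}\Big)\otimes f\Big(\frac v{1-v}\Big),\qquad0\le v<\tfrac12 .
\end{equation}
All terms on the left have nonnegative components. The norm of the right side is $(1-v)^{2-2|m|}/(1-2v)$. The choice $v=r/(2r+2)$ therefore yields
\begin{equation}
\|Q_{l_1}\cdots Q_{l_r}\Omega\|\le3\cdot4^{|m|}\,2^r(r+1)! .
\end{equation}
We insert this in \eqref{Rn} with $r=2n$. The simplex has volume $1/n!$, and $(2n)!\le4^nn!^2$. This proves \eqref{main1}.

The $(0,0)$ component of \eqref{maj} gives in the same way
\begin{equation}\label{aj2}
|a_j|\le\frac{(2|m|)_{2j}}{2^jj!},
\end{equation}
where $(x)_r=x(x+1)\cdots(x+r-1)$.

For the lowest orders, \eqref{P} gives $(\Omega,Q_l^2\Omega)=2m$ and
\[
\tfrac14(\Omega,Q_l^2Q_{l'}^2\Omega)=2m^2+2m\cos2k(l-l')+m(m+1)\cos4k(l-l').
\]
With $\chi_p=[\sin(pkN)/(N\sin pk)]^2$, extended by continuity at the band centre, we get
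\begin{equation}\label{second}
\langle t_N^m\rangle=1-ms+\Big[m^2+m\chi_1+\tfrac12m(m+1)\chi_2\Big]s^2+O(s^3).
\end{equation}
For $s\le1$ the constant in $O(s^3)$ does not depend on $N$ or $k$. In particular
\begin{align}
\mathrm{var}\,t_N&=\frac{4N^2}{L_c^2}\,[1+\chi_2+O(s)],\label{vart}\\
\langle\bar\gamma_N\rangle&=\frac1{L_c}\big[1-(\chi_1+\tfrac12\chi_2)s+O(s^2)\big],\qquad
\mathrm{var}\,\bar\gamma_N=\frac1{L_c^2}[1+\chi_2+O(s)].\label{varg}
\end{align}

\section{Summation of the series and single-parameter scaling}

We now follow the argument of Nevanlinna and Sokal \cite{Sok}, keeping track of the constants. In this section no constant depends on $N$ or $k$. For $u\ge0$ define
\begin{equation}\label{B}
B(u)=\sum_{j\le n}\frac{a_ju^j}{j!}+\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{uy}\,\mathcal R_{n+1}(1/y)\frac{dy}y .
\end{equation}
By \eqref{main1} the integral converges absolutely, and the result is independent of $n\ge0$ and $c>0$. It may be differentiated $n$ times, which gives
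\begin{equation}
|B^{(n)}(u)-a_n|\le\frac{\rho_{n+1}}{2c}\,e^{cu+2|m-1|^2/c}.
\end{equation}
Letting $c\to\infty$ at $u=0$ shows that $B^{(n)}(0)=a_n$. So $B$ is the Borel transform $\sum a_ju^j/j!$.

Since $|a_n|\le\rho_n$, the Taylor series of $B$ about any $u\ge0$ converges to $B$ within distance $1/8$. Thus $B$ is analytic within distance $1/8$ of the positive axis. Within distance $\pi/26<1/8$ it satisfies, for every $c>0$,
\begin{equation}\label{growth}
|B(u)|+|B'(u)|\le C_c\,e^{c|u|}.
\end{equation}
Now take $n=0$ and $c<1/s$ in \eqref{B}, integrate over $u$ first, and close the contour to the right. This gives
\begin{equation}\label{borel}
\langle t_N^m\rangle=\frac1s\int_0^\infty e^{-u/s}B(u)\,du\qquad\text{for every }s>0 .
\end{equation}

To obtain \eqref{main2} we use the classical passage to a factorial series \cite{Nor}. The map $u=-\omega\ln(1-\zeta)$ sends the unit disc into the region within distance $\pi\omega/2=\pi/26$ of the positive axis. Indeed $|\mathrm{Im}\,u|<\pi\omega/2$. Where $\mathrm{Re}\,u<0$ we have $1<|1-\zeta|<2$ and $|\arg(1-\zeta)|<\pi/3$, so that $|u|<1.3\,\omega$.

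Hence $\Theta(\zeta)=B(u(\zeta))=\sum\Theta_n\zeta^n$ is analytic in the disc. Its coefficients are
\[
n!\,\Theta_n=\sum_j\genfrac{[}{]}{0pt}{}{n}{j}\omega^ja_j .
\]
By \eqref{growth}, $|\Theta'(\zeta)|\le C_\theta|1-\zeta|^{-1-\theta}$ for every $\theta>0$. Cauchy's formula on $|\zeta|=1-1/n$ then gives $|\Theta_n|\le C'_\theta n^{\theta-1}$. In the variable $\zeta$, Eq.~\eqref{borel} reads
\[
\langle t_N^m\rangle=\frac\omega s\int_0^1(1-\zeta)^{\omega/s-1}\Theta(\zeta)\,d\zeta .
\]
Integration term by term gives \eqref{main2}. Its $n$th term is $O(n^{\theta-1-\omega/s_0})$ for $s\le s_0$. Taking $\theta<\omega/s_0$ justifies the integration and proves the uniform convergence.

We next show that the original series diverges when $m$ is a positive integer. Let $\bar f(r)=\sum\bar f_jr^{2j}$ be the average of $t_N^m$ over the sphere $\sum\nu_l^2=r^2$. It is real analytic on the real line, and
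\[
a_j=(2/N)^j(N/2)_j\,\bar f_j .
\]
If $\sum a_js^j$ converged for some $s\ne0$, then $\bar f$ would be entire.

But $1/t_N$ is a polynomial in the $\nu_l$, by \eqref{G} below. So $\bar f(r)$ is the integral over a compact cycle of a rational form depending rationally on $r$. By the regularity theorem for such integrals \cite{Del}, it solves a linear differential equation with rational coefficients whose singular points, including infinity, are all regular. An entire solution of such an equation is a polynomial.

On the other hand, $1/t_N\geq1$ is a nonconstant polynomial along every ray on which $\sum\nu_le^{2ikl}\ne0$, hence along almost every ray. Therefore $\bar f(r)\to0$ as $r\to\infty$, while $\bar f(0)=1$. This contradiction completes the proof of (ii).

We can now pass from weak localization to arbitrary $N/L_c$. The entries of $Q_l^2$ are those of $Q^2$ multiplied by $e^{2ikdl}$, where $d\in\{0,\pm1,\pm2\}$ is the change of $p-q$. If $d\neq0$, the integral of this phase over any interval of $x$ is at most $4/(N|\sin2k|)$ in modulus. Let $\bar A$ be the part of $Q^2/2$ with $d=0$. At fixed $j$ and $m$, Eq.~\eqref{aj} then gives
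\begin{equation}\label{lim}
a_j=a_j^\infty+O\Big(\frac1{N|\sin2k|}\Big),\qquad a_j^\infty=\frac1{j!}(\Omega,(-\bar A)^j\Omega).
\end{equation}

On the subspace $p=q$, the $p$th row of $-\bar A$ has the entries $p^2$, $-(2p^2+2mp+m)$ and $(p+m)^2$. For $f_p=t^m(1-t)^p$, direct differentiation gives
\[
\mathcal Lf_p=p^2f_{p-1}-(2p^2+2mp+m)f_p+(p+m)^2f_{p+1}.
\]
Since $f_p(1)=\delta_{p0}$, it follows that $j!\,a_j^\infty=\mathcal L^jt^m|_{t=1}$. So for positive integer $m$ the $a_j^\infty$ are the Taylor coefficients of $M_m$.

By \eqref{M}, the $n$th Taylor remainder of $M_m$ is at most $|a_n^\infty||s|^n\le\rho_n|s|^n$ for $\mathrm{Re}\,s>0$. Hence \eqref{main2} also holds for $M_m$, with coefficients $a_j^\infty$. Uniform convergence allows us to take the limit term by term:
\begin{equation}\label{sps}
\langle t_N^m\rangle-M_m(2N/L_c)\to0\qquad\text{as }N|\sin2k|\to\infty,
\end{equation}
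uniformly for bounded $N/L_c$. Since $0<t_N\le1$, the whole distribution converges.

Finally, $\mu_m(\lambda)\sim\mathrm{const}\cdot\lambda^{2m-1}e^{-\pi\lambda}$ at large $\lambda$. Therefore
\begin{equation}\label{large}
\Big|\frac{a_j^\infty}{j!}\Big|^{1/j}=\Big[\frac1{j!^2}\int_0^\infty\mu_m(\lambda)(\lambda^2+\tfrac14)^jd\lambda\Big]^{1/j}\longrightarrow\frac4{\pi^2}.
\end{equation}
If \eqref{main3} holds, letting $s\to0$ and then $N\to\infty$ gives $|a_n^\infty|\le Cn!K^n$. By \eqref{large}, this is impossible for $K<4/\pi^2$.

\section{Large orders in long chains}

The limit \eqref{lim} is taken at fixed order, so it says nothing about orders comparable to $N$ or larger. We now show that the growth rate \eqref{large} bounds all orders at once.

Write $\nu_l=w\xi_l/\sqrt N$, where $w^2=s$ and the $\xi_l$ are standard Gaussian variables. Define
\begin{equation}\label{G}
G=(1+i\nu_NX_N)\cdots(1+i\nu_1X_1),\qquad
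X_l=\begin{pmatrix}1&e^{-2ikl}\\-e^{2ikl}&-1\end{pmatrix},\qquad X_l^2=0 .
\end{equation}
The recursion \eqref{rec} is solved by $T_N=e^{ikN}/G_{22}$ and $R_N=e^{2ikN}G_{12}/G_{22}$, and $1/t_N=G_{11}G_{22}$. By \eqref{tm}, $a_j$ is the average of the coefficient of $w^{2j}$ in $(G_{11}G_{22})^{-m}$.

We shall apply Cauchy's inequality in $w$ to each sample. For complex $w$, forward scattering amplifies the wave, which would spoil the constant. We therefore first remove it by a change of the Gaussian variables.

Fix $0<\delta<1/3$. A number $0<\kappa<1/4$ and an integer $J$ will be chosen later, and $\eta=J/(N|\sin2k|)$ will be small. In this section the constants in $O(\cdot)$ depend only on $\delta$. Matrices carry the Hilbert--Schmidt norm.

\emph{Blocks.} Divide the chain into $J$ consecutive blocks whose lengths differ by at most one. Let block $b$ contain $M=\tau_bN$ sites, so that $1/(2J)\le\tau_b\le2/J$. On this block the three vectors
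\[
M^{-1/2},\qquad(2/M)^{1/2}\cos2kl,\qquad(2/M)^{1/2}\sin2kl
\]
are orthonormal up to $O(\eta)$. Orthonormalize them in this order, and let $x_b=(x_{b0},x_{b1},x_{b2})$ be the corresponding coordinates of $\xi$. These are independent standard Gaussian variables.

Set $\phi_b=\sqrt{\tau_b}\,x_{b0}$ and $q_b^\pm=\sqrt{\tau_b/2}\,(x_{b1}\pm ix_{b2})$. Then, for real or complex $\xi$,
\begin{equation}\label{Z}
Z_b(\xi)\equiv\frac1{\sqrt N}\sum_{l\in b}\xi_lX_l=\phi_b\sigma_3+Y_b+O(\eta\sqrt{\tau_b}|x_b|),\qquad
Y_b=\begin{pmatrix}0&q_b^-\\-q_b^+&0\end{pmatrix},
\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$.

Expand the product over the first $l$ sites of the block as $1+\sum_{r\ge1}(iw)^rI_r(l)$. Each $I_r(l)$ is multilinear of degree $r$ in $\xi$, is a martingale in $l$, and satisfies $\langle\|I_r(l)\|^2\rangle\le(4\tau_b)^r/r!$. For a polynomial of degree $r$ in Gaussian variables, the $L^p$ norm with $p\ge2$ is at most $(p-1)^{r/2}$ times the $L^2$ norm \cite{Jan}. Together with Doob's inequality this gives
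\[
\Big\langle\max_l\|I_r(l)\|^p\Big\rangle^{1/p}\le\frac{2(4p\tau_b)^{r/2}}{\sqrt{r!}} .
\]
For $y^2\ge32e^2$, take $p=ry^2/(16e^2)$ in Markov's inequality. The probability that $\max_l\|I_r(l)\|>(y\sqrt{\tau_b})^r$ is then at most $\exp[-r^2y^2/(32e^2)]$. Summing over $r$, we see that the independent variables
\[
\Xi_b=\max\Big\{\sqrt{\tau_b}\,|x_b|,\ \sup_{r,l}\|I_r(l)\|^{1/r}\Big\}
\]
satisfy $\langle e^{c_0J\Xi_b^2}\rangle\le2$ with an absolute constant $c_0>0$. Hence $\Xi^2=\sum_b\Xi_b^2$ obeys
\begin{equation}\label{Xi}
\langle\Xi^{2j}\rangle\le2^Jj!\,(c_0J)^{-j}.
\end{equation}
When $|w|\Xi_b\le1/4$, the partial products within the block are $1+O(|w|\Xi_b)$. So are their inverses, since the determinants equal one. The product over the whole block is
\begin{equation}\label{Gb}
G_b(\xi)=1+iwZ_b(\xi)+O(|w|^2\Xi_b^2).
\end{equation}

\emph{Change of variables.} Let $\Phi_b=\phi_1+\cdots+\phi_b$ and $\Phi_0=0$. Define $\xi(w)$ by the replacement
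\begin{equation}\label{rot}
q_b^\pm\to e^{\mp2iw\Phi_{b-1}}q_b^\pm
\end{equation}
in every block, leaving all other orthonormal coordinates unchanged. For real $w$ this rotates the pairs $(x_{b1},x_{b2})$ through angles which depend only on unchanged coordinates. So $\xi(w)$ has the same law as $\xi$.

It follows that the average of any polynomial in $\xi(w)$ is independent of real $w$. Its derivatives in $w$ may be taken under the average, and they vanish. Applying this to each homogeneous part of $(G_{11}G_{22})^{-m}$, we find that $a_j$ is also the average of the coefficient of $w^{2j}$ in
\[
h(w)=(G_{11}G_{22})^{-m}\big|_{\nu=w\xi(w)/\sqrt N}.
\]

\emph{A disc of analyticity.} For a given real sample $\xi$, put
\begin{equation}\label{w0}
\Lambda^2=\tfrac12\sum_b(x_{b1}^2+x_{b2}^2),\qquad\Lambda_0^2=\sum_bx_{b0}^2,\qquad
\frac1{w_0}=\max\Big\{\frac{2(1+\delta)}\pi\Lambda,\ \delta\Lambda_0,\ \frac\Xi\kappa\Big\}.
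\end{equation}
Let $w$ be complex with $|w|\le w_0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{sums}
|w\Phi_b|\le\frac1\delta,\qquad\sum_b|wq_b^\pm|\le\frac\pi{2(1+\delta)},\qquad\sum_b|w|\sqrt{\tau_b}|x_b|=O(1).
\end{equation}

On block $b$ the shift $\Delta=\xi(w)-\xi$ has Euclidean norm $O(|x_b|)$. Hence $N^{-1/2}\sum_{l\in b}|\Delta_l|=O(\Xi_b)$. Let $g_l$ be the unshifted product over the sites of the block preceding $l$. Because $X_l^2=0$, we have the ordered product
\[
G_b(\xi+\Delta)=G_b(\xi)\prod_l\big(1+iwN^{-1/2}\Delta_l\,g_l^{-1}X_lg_l\big).
\]
Thus \eqref{Gb} remains true with $\xi(w)$ in place of $\xi$ and the same $\Xi_b$.

Now put $U_b=e^{iw\Phi_b\sigma_3}$. In $U_b^{-1}G_b(\xi(w))U_{b-1}$ the term $\phi_b\sigma_3$ of \eqref{Z} cancels, and the conjugation undoes the factors in \eqref{rot}. We are left with
\begin{equation}
U_b^{-1}G_b(\xi(w))U_{b-1}=e^{iwY_b}+O\big(|w|^2\Xi_b^2+\eta|w|\sqrt{\tau_b}|x_b|\big),
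\end{equation}
where $Y_b$ is built from the original real sample. Multiplying over the blocks and using \eqref{w0} and \eqref{sums}, we obtain
\begin{equation}\label{G0}
U_J^{-1}G=G^0+O(\kappa^2+\eta),\qquad G^0=e^{iwY_J}\cdots e^{iwY_1}.
\end{equation}
The diagonal matrix $U_J$ drops out of the product $G_{11}G_{22}$.

Each column of $G^0$ solves a system $\dot y_1=c_1y_2$, $\dot y_2=c_2y_1$ with $|c_1|=|c_2|$. By \eqref{sums}, $\vartheta=\int|c_1|\le\pi/[2(1+\delta)]$. For the first column, $y_2/y_1$ starts at zero and obeys a Riccati equation, which gives $|y_2/y_1|\le\tan\vartheta$. Consequently $|\ln y_1|\le-\ln\cos\vartheta$. (The threshold $\pi/2$ is the one familiar from the Zakharov--Shabat problem \cite{KS}.) The second column is treated in the same way.

Thus $\ln G^0_{11}$ and $\ln G^0_{22}$ are analytic and $O(1)$ for $|w|\le w_0$. We fix $\kappa$, and an upper bound on $\eta$, small enough in terms of $\delta$ alone. By \eqref{G0}, $\ln(G_{11}G_{22})$ is then analytic and $O(1)$ in the same disc. Hence $|h(w)|\le e^{O(|m|)}$ there.

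\emph{Conclusion.} Cauchy's inequality gives $|a_j|\le e^{O(|m|)}\langle w_0^{-2j}\rangle$. We have $\langle\Lambda^{2j}\rangle=(J)_j$ and $\langle\Lambda_0^{2j}\rangle=2^j(J/2)_j$. With \eqref{Xi} this yields
\begin{equation}
|a_j|\le e^{O(|m|)}\Big\{\Big[\frac{2(1+\delta)}\pi\Big]^{2j}(J)_j+(2\delta^2)^j(J/2)_j+\frac{2^Jj!}{(c_0\kappa^2J)^j}\Big\}.
\end{equation}
Choose $J\ge\pi^2/(4c_0\kappa^2)$, and then $N_0$ so large that $\eta$ is as small as required. Recall that $2\delta^2<4/\pi^2$, that $(J)_j/j!$ grows polynomially in $j$, and that $\delta$ is arbitrary. For every $K_1>4/\pi^2$ there are therefore $C$ and $N_0$ with
\begin{equation}\label{sharp}
|a_j|\le C\,j!\,K_1^j\qquad\text{for all }j,\text{ if }N|\sin2k|\ge N_0 .
\end{equation}

Given $K>4/\pi^2$, take $4/\pi^2<K_1<K_2<K$. For all $u\geq0$ and any $c>0$,
\[
\Big|B(u)-\sum_{j<n}\frac{a_ju^j}{j!}\Big|\le C'(K_2u)^ne^{cu},
\]
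with $C'$ independent of $n$, $N$ and $k$. For $u\le1/K_2$ this follows by summing the tail of the series with \eqref{sharp}. For $u>1/K_2$ it follows from \eqref{growth} and \eqref{sharp}. Inserting it in \eqref{borel} gives
\[
|\mathcal R_n|\le C'n!\,(K_2s)^n(1-cs)^{-n-1}.
\]
Choosing $c$ with $1-cs_0\geq K_2/K$ proves \eqref{main3}.

\section{Discussion and concluding remarks}

Truncating \eqref{main3} at $n=\lfloor1/(Ks)\rfloor$ shows that, for every $\delta>0$, perturbation theory gives the moments of a long chain with an error at most
\begin{equation}
C_\delta\exp\Big[-\Big(\frac{\pi^2}8-\delta\Big)\frac{L_c}N\Big],\qquad N\le L_c .
\end{equation}
For short chains, and at the band centre, we may use \eqref{aj2} in place of \eqref{sharp}. Then \eqref{main3} holds for all $N$ and $k$ with any $K>2$. This constant is also optimal, since for $N=1$ one has $t_1=(1+\nu_1^2)^{-1}$ and $a_j=(-1)^j(m)_j(2j-1)!!/j!$.

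Our second order results differ from those of Ref.~\cite{H}, where the relation $\mathrm{var}\,\bar\gamma_N=6\langle\bar\gamma_N\rangle^2$ was obtained for $1\ll N\ll L_c$. By \eqref{varg} the ratio is $1+\chi_2$. It tends to $1$ away from the band centre and equals $2$ at the centre.

A single site provides a direct check. There $\mathrm{var}\,t_1=2\langle\nu_1^2\rangle^2=8/L_c^2$ to leading order, in agreement with \eqref{vart}, whereas Eq.~(20) of Ref.~\cite{H} gives $2/L_c^2$.

The deviations from random phase theory reported in Ref.~\cite{H} at order $N^2/L_c^2$ are thus absent away from the band centre. The random phase expression $(1+ms)^{-1}$ quoted there agrees with \eqref{second} when $\chi_1,\chi_2\to0$. It first departs from the limit \eqref{lim} at third order, where $a_3^\infty=-m^3-m^2/3$.

The conjecture of Ref.~\cite{H} that single-parameter scaling extends to all orders is nevertheless correct for $E\ne0$, by \eqref{lim}. The limit \eqref{sps} was already known \cite{KVV}. What is new is that the weak localization coefficients determine the exact distribution of each finite chain, at any disorder, through the uniformly convergent series \eqref{main2}.

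Some questions remain. The series \eqref{main2} converges slowly when $N\gg L_c$, and it does not control the limit $N\to\infty$ at fixed disorder. We have shown that the radius of convergence of $B$ is finite for positive integer $m$, and at least $\pi^2/4-o(1)$ in long chains with $E\neq0$. We have not shown that this radius tends to $\pi^2/4$: the optimality in (iii) concerns bounds that are uniform in $N$. The optimal constant for long chains at the band centre is not determined here. Finally, both \eqref{norm} and \eqref{rot} rely on the Gaussian form of the disorder.

\end{document}
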